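\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=2.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\lw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}
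\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{A short proof of secondary representation stability\\ for ordered configuration spaces of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We give a short proof of the theorem of Miller--Wilson \cite{MW} that the homology of the ordered configuration spaces of a noncompact manifold exhibits \emph{secondary representation stability} in characteristic zero. The topological part of the proof is a degree count in the Leray spectral sequence, and no differential is computed. The algebraic part is a new proof of the theorem of Nagpal--Sam--Snowden \cite{NSS2} that the twisted skew-commutative algebra $\lw(\Sym^2R)$ is Noetherian. It is an induction on generation degree, and it needs neither Serre quotients nor the representation theory of the periplectic Lie superalgebra.

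\tableofcontents

\section{Introduction}

The purpose of this paper is to prove secondary representation stability for ordered configuration spaces directly from classical results. Church--Ellenberg--Farb \cite{CEF} showed that, when the number of points is large compared to the homological degree, the homology of these spaces is spanned by classes having a stationary point near infinity. Miller--Wilson \cite{MW} found that the remaining classes stabilize under a second operation, which adds two points in orbit around each other. We prove their theorem in its original generality, together with the Noetherian theorem on which it rests.

\subsection{Stability for configuration spaces}

Fix a field $R$ of characteristic zero, which serves as the coefficients for all homology groups. Let $M$ be a connected noncompact topological manifold of dimension $n\geq2$, not necessarily orientable. We assume that $M$ has \emph{finite type}, meaning that it is homotopy equivalent to a finite CW complex. For a finite set $S$, let $F_S(M)\subseteq M^S$ be the space of injections $S\to M$. We abbreviate $[k]=\{1,\dots,k\}$ to $k$ in such notation.

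Fix an embedding $e\colon\R^n\sqcup M\hookrightarrow M$ whose restriction to $M$ is isotopic to the identity. Taking the cross product with a class $\alpha\in H_*(F_T(\R^n))$ and then applying $e$ gives a \emph{stabilization map}
\[t_\alpha\colon H_*(F_S(M))\longrightarrow H_{*+|\alpha|}(F_{T\sqcup S}(M)).\]
We write $t_a$ for this map when $\alpha$ is the class of one point labeled $a$. We write $t_{ab}$ when $\alpha$ is the class $\psi\in H_1(F_{\{a,b\}}(\R^n))$ of two points circling each other. The class $\psi$ is symmetric in $a$ and $b$. It spans $H_1$ when $n=2$ and is zero when $n\geq3$.

\begin{theorem}[Miller--Wilson {\cite[Theorem 1.2]{MW}}]\label{thm:range}
There is a function $r\colon\N_0\to\N_0$ with $r(k)\to\infty$ such that the images of the maps $t_a$ and $t_{ab}$, for $a,b\in[k]$, span $H_q(F_k(M))$ whenever $q\leq\frac{k-1}{2}+r(k)$.
\end{theorem}

\subsection{Reformulation in terms of modules}

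\subsubsection*{Secondary representation stability}

We recall the module structures defined in \cite[Section 1.2]{MW}. The maps $t_a$ make each $H_q(F(M))$ an FI-module, and its \emph{minimal generators} $H_0^{\FI}(H_q(F(M)))_S$ are the quotient of $H_q(F_S(M))$ by the images of the $t_a$ with $a\in S$. Put
\[\W_i^M(S):=H_0^{\FI}\Big(H_{\frac{|S|+i}{2}}(F(M))\Big)_S,\]
which is understood to be zero if $|S|+i$ is odd. The maps $t_{ab}$ descend to these quotients and anticommute with one another. They make $\W_i^M$ a module over the twisted skew-commutative algebra $A=\lw(\Sym^2R)$, which we review in Section \ref{sec:review}. The main theorem is the following.

\begin{theorem}[Miller--Wilson {\cite[Theorem 1.4]{MW}}]\label{thm:main}
Let $R$ be a field of characteristic zero, and let $M$ be a connected noncompact finite type manifold of dimension at least two. Then the $\lw(\Sym^2R)$-module $\W_i^M$ is finitely generated for every $i\geq0$.
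\end{theorem}

We also recover the presentation of these groups in the stable range.

\begin{corollary}[Miller--Wilson {\cite[Corollary 1.5]{MW}}]\label{cor:central}
For fixed $i$ and large $k$, the sequence
\[\Ind_{\fS_2\times\fS_2\times\fS_{k-4}}^{\fS_k}\W_i^M(k-4)\longrightarrow\Ind_{\fS_2\times\fS_{k-2}}^{\fS_k}\W_i^M(k-2)\longrightarrow\W_i^M(k)\longrightarrow0\]
is exact. Here each $\fS_2$ acts trivially, and the first map is the sum of the stabilizations by the two pairs.
\end{corollary}

\subsubsection*{Earlier work}

The proof in \cite{MW} uses a highly connected resolution of $F_k(M)$ by spaces of arcs. It describes the $E^2$-page of the resulting spectral sequence through the homology of the complex of injective words, computes differentials, filters the $E^2$-page by secondary complexes of injective words, and ends with an induction on $i$. It also relies on the theorem of Nagpal--Sam--Snowden \cite{NSS2} that $A$ is Noetherian. That theorem is proved by identifying the Serre quotient of $A$-modules by torsion modules with a category of representations of the infinite periplectic Lie superalgebra, and then applying the structure theory of Serganova \cite{Ser}.

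Bibby--Gadish \cite{BG} and Ho \cite{Ho} approach higher order stability by way of free twisted commutative algebras, and our topological argument is close to theirs. Their results on orbiting pairs carry further hypotheses, namely $i$-acyclicity in \cite{BG} and the condition $\mathrm T_2$ in \cite{Ho}. These exclude orientable surfaces of positive genus, where $\W_i^M$ can be neither free nor eventually zero (Wawrykow \cite{Waw}).

\subsubsection*{The proof of secondary representation stability}

The $E^2$-page of the Leray spectral sequence of $F_S(M)\subseteq M^S$ is a free twisted commutative algebra. Define the \emph{excess} of a class to be twice its homological degree minus its number of points, so that $\W_i^M$ has excess $i$. The only algebra generator of negative excess is a single point, and the only possible one of excess zero is an orbiting pair. After we factor out the point, the part of $E^2$ of excess $i$ is therefore a finitely generated $A$-module. The maps that forget a point show that the associated graded of $\W_i^M$ is a subquotient of this module. Theorem \ref{thm:main} then follows from the Noetherian property.

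\subsection{The Noetherian property}

Much of the difficulty of Theorem \ref{thm:main} lies in the next result, so we prove it as well.

\begin{theorem}[Nagpal--Sam--Snowden {\cite[Theorem 1.1]{NSS2}}]\label{thm:noeth}
In characteristic zero, submodules of finitely generated $\lw(\Sym^2R)$-modules are finitely generated.
\end{theorem}

An $A$-module can be evaluated on a $\Z/2$-graded vector space carrying an odd symmetric form. Adding a fixed nondegenerate orthogonal summand defines an endofunctor $\Sigma_m$ of the category of $A$-modules, with a natural map $V\to\Sigma_mV$. We prove two lemmas about it. First, the kernel of this map is torsion. Second, if $V$ is generated by one irreducible representation and is not free, then some $\Sigma_mV$ is generated in lower degree than $V$. An induction on generation degree then reduces the theorem to torsion modules, where Hilbert's basis theorem applies. These two lemmas replace the Serre quotient, its identification with periplectic representations, and Serganova's results.

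Beyond textbook algebra and sheaf theory, the paper uses three classical results: Littlewood's decomposition of $\lw(\Sym^2)$, the hook theorem of Berele--Regev, and the Arnold--Cohen basis of $H^*(F_k(\R^n))$. Each is stated where it is needed. As in \cite{MW}, we obtain no explicit stable range for surfaces.

\subsection{Acknowledgments}

Several ideas below are borrowed. The condition (FT), the use of odd symmetric forms, and the treatment of torsion modules in Section \ref{sec:torsion} come from Nagpal--Sam--Snowden \cite{NSS1,NSS2}. Lemma \ref{lem:fiber} is a finite-dimensional counterpart of their local analysis at a nondegenerate form, and the last step of Lemma \ref{lem:kernel} adapts \cite[Section 2.2]{NSS1}. Lowering degree by a shift, as in Lemma \ref{lem:drop}, is an idea of Draisma \cite{Dra}; Snowden \cite[Section 3]{Sno} applied it to modules over $\mathbf{GL}$-algebras and $\mathbf{GL}$-fields. Induction using the cokernel of the map to a shift is familiar from FI-modules \cite{Nag,LY}.

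The spectral sequence is due to Totaro \cite{Tot}, and it was applied to representation stability in \cite{Ch,CEF}. Descriptions of it and its relatives as free algebras, and degree counts like ours, appear in \cite{BG,Ho}; see also Petersen \cite{Pet}. The operators used in Lemma \ref{lem:inject} come from the theory of $\FI\sharp$-modules \cite{CEF}. To our knowledge, the proof of Theorem \ref{thm:noeth} by means of $\Sigma_m$, and the resulting proof of Theorem \ref{thm:main}, have not appeared before.

\section{Algebraic foundations}\label{sec:algebra}

This section proves Theorem \ref{thm:noeth}. We fix notation in Section \ref{sec:review}, treat torsion modules in Section \ref{sec:torsion}, and study fibers at a nondegenerate form in Section \ref{sec:forms}. Section \ref{sec:shift} introduces $\Sigma_m$ and carries out the induction.

\subsection{Review of modules over twisted algebras}\label{sec:review}

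Vector spaces are $\Z/2$-graded and linear maps preserve parity. The words \emph{symmetric} and \emph{commutative}, and the functors $\Sym$ and $\lw^p$, are understood with the Koszul sign rule.

An \emph{FB-module} $V$ is a functor $S\mapsto V_S$ from finite sets and bijections to vector spaces. We call $V_k$ its part of \emph{degree} $k$, and we call $V$ \emph{finite} if $\bigoplus_kV_k$ is finite-dimensional. The tensor product of FB-modules is $(V\otimes V')_S=\bigoplus_{S=T\sqcup T'}V_T\otimes V'_{T'}$.

Let $Q$ be the trivial one-dimensional representation of $\fS_2$, placed in degree $2$ and given odd parity, and let $A:=\Sym Q$. Thus $A$ has one generator for each unordered pair, and these generators anticommute. This is the algebra $\lw(\Sym^2R)$ of \cite{MW}. The grading on modules is no restriction, since in an ungraded module we may give $V_k$ the parity of $\lfloor k/2\rfloor$.

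For an $A$-module $V$, let $H_p^A(V):=\Tor_p^A(R,V)$. This is the homology of the Koszul complex
\begin{equation}\label{eq:koszul}
\cdots\longrightarrow\lw^2Q\otimes V\longrightarrow Q\otimes V\longrightarrow V.
\end{equation}
The module $V$ is \emph{finitely generated} if $H_0^A(V)$ is finite, or equivalently if $V$ is a quotient of a \emph{free} module $A\otimes P$ with $P$ finite. It is \emph{generated in degrees} $\leq r$ if $H_0^A(V)$ vanishes above degree $r$.

\begin{definition}
An $A$-module $V$ \emph{satisfies} (FT) if $H_p^A(V)$ is finite for all $p\geq0$.
\end{definition}

Finitely generated free modules satisfy (FT). If two terms of a short exact sequence satisfy (FT), then so does the third, by the long exact sequence of $\Tor$.

The \emph{evaluation} of an FB-module $V$ on a finite-dimensional vector space $X$ is
\[V\ev X:=\bigoplus_k\big(V_k\otimes X^{\otimes k}\big)_{\fS_k}.\]
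The functor $V\mapsto V\ev X$ is exact and symmetric monoidal, so it takes $A$-modules to modules over the commutative algebra $A\ev X=\Sym(Q\ev X)$. Here $Q\ev X$ is $\Sym^2X$ with its parity reversed. We recover $V_k$ as the part of $V\ev{R^k}$ that is multilinear in the basis of the even space $R^k$.

Let $\bH_m$ be the space with even basis vectors $u_1,\dots,u_m$ and odd basis vectors $\bar u_1,\dots,\bar u_m$. The algebra $A\ev{\bH_m}$ is the tensor product of a polynomial ring on the $m^2$ even variables $x_{ab}=u_a\bar u_b$ with an exterior algebra on finitely many odd variables $u_au_b$ and $\bar u_a\bar u_b$. In particular it is a Noetherian ring, and $D:=\det(x_{ab})$ is a central element that is not a zero divisor.

\subsection{Torsion modules}\label{sec:torsion}

For an $A$-module $V$ and a homogeneous element $v\in V_d$, the kernels of the maps $A_S\to V_{S\sqcup[d]}$, $a\mapsto av$, form an ideal $\Ann(v)$ of $A$. We call $V$ \emph{torsion} if all of these ideals are nonzero.

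The \emph{rank} of a partition is the number of boxes on the diagonal of its Young diagram. We use the following two facts.
\begin{enumerate}
\item[(L)] (Littlewood; see \cite[Example I.8.6]{Mac}.) The exterior algebra $A\ev{R^N}$ on $\Sym^2R^N$ is the direct sum, without multiplicities, of the irreducible $\mathrm{GL}_N$-representations with Frobenius coordinates $(\alpha_1,\dots,\alpha_s\mid\alpha_1-1,\dots,\alpha_s-1)$, where $N\geq\alpha_1>\dots>\alpha_s>0$. Such a partition has rank $s$.
\item[(BR)] (Berele--Regev \cite[Theorem 3.20]{BR}.) The irreducible FB-module indexed by a partition $\lambda$ has nonzero evaluation on $\bH_h$ if and only if $\lambda$ has rank at most $h$.
\end{enumerate}

\begin{proposition}\label{prop:torsion}
Finitely generated torsion $A$-modules satisfy \textup{(FT)}.
\end{proposition}

\begin{proof}
Call an FB-module \emph{bounded} if the partitions indexing its irreducible constituents have bounded rank. Boundedness passes to subquotients and finite sums. It is also preserved by tensoring with a finite FB-module, since this adds a bounded number of boxes to each partition.

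We claim that $A/I$ is bounded for every ideal $I\neq0$. Choose $\ell$ with $I\ev{R^\ell}\neq0$. A nonzero ideal in a finite-dimensional exterior algebra contains the product of all the generators, so $I\ev{R^\ell}$ contains $\omega=\prod_{a\leq b\leq\ell}u_au_b$. The summand in (L) indexed by $\alpha$ is generated by the monomial
\[\prod_{a=1}^s\ \prod_{b=a}^{a+\alpha_a-1}u_au_b,\]
because this monomial has the required weight and is killed by the raising operators. Since $a+\alpha_a-1\geq s$, it is divisible by $\omega$ whenever $s\geq\ell$. Hence all constituents of $A/I$ have rank less than $\ell$.

Now let $V$ be a torsion module with finitely many homogeneous generators $v_j\in V_{d_j}$. It is a quotient of $\bigoplus_j(A/\Ann(v_j))\otimes R[\fS_{d_j}]$, so it is bounded. Fix $p$. The subquotient $H_p^A(V)$ of $\lw^pQ\otimes V$ is also bounded, say with all ranks at most $h$. Evaluating \eqref{eq:koszul} on $\bH_h$ gives
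\[H_p^A(V)\ev{\bH_h}=\Tor_p^{A\ev{\bH_h}}\big(R,V\ev{\bH_h}\big).\]
The right side is finite-dimensional, because $V\ev{\bH_h}$ is a finitely generated module over a Noetherian ring. By (BR), every irreducible summand of $H_p^A(V)$ contributes to the left side. There are therefore only finitely many summands.
\end{proof}

\subsection{Fibers at a nondegenerate form}\label{sec:forms}

Let $K$ be a commutative $R$-algebra, in the graded sense. An algebra map $q\colon A\ev X\to K$ amounts to an odd symmetric $K$-bilinear form on $K\otimes X$, and we call it a \emph{form on $X$ over $K$}. The \emph{fiber} of an $A$-module $V$ at $q$ is
\[V\ev{X,q}:=K\otimes_{A\ev X}V\ev X.\]
A $K$-linear map $K\otimes X\to K\otimes X'$ induces a map $K\otimes V\ev X\to K\otimes V\ev{X'}$. If it pulls a form $q'$ back to $q$, then it induces a map $V\ev{X,q}\to V\ev{X',q'}$, naturally in $V$. For forms over $R$ we have
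\[(A\otimes P)\ev{X,q}=P\ev X\qquad\text{and}\qquad V\ev{X,0}=H_0^A(V)\ev X.\]

Let $\beta$ be the form on $\bH_m$ over $R$ that sends $(x_{ab})$ to the identity matrix and the odd variables to zero. It is nondegenerate, and $(\bH_m,\beta)$ is the orthogonal sum of the $m$ planes with bases $u_a,\bar u_a$.

\begin{lemma}\label{lem:fiber}
Let $\varphi\colon V\to V'$ be a map of $A$-modules that induces zero on the fibers at $(\bH_m,\beta)$. Then every element of $\varphi(V\ev{\bH_m})$ is killed by a power of $D$.
\end{lemma}

\begin{proof}
Let $K=A\ev{\bH_m}[1/D]$, and let $q$ be the form over $K$ given by the localization map. It is enough to show that $q$ and $\beta$ are isometric over $K$, for then
\[V\ev{\bH_m}[1/D]=V\ev{\bH_m,q}\cong K\otimes V\ev{\bH_m,\beta}\]
naturally in $V$.

Change the basis $u_1,\dots,u_m$ by the inverse of the matrix $(x_{ab})$. This replaces $q$ by an isometric form $q'$ that agrees with $\beta$ modulo the nilpotent ideal $J$ generated by the odd variables. As $\beta$ is nondegenerate, we have $q'(y,z)=\beta(y,(1+\nu)z)$ for an endomorphism $\nu$ of $K\otimes\bH_m$ with entries in $J$. This endomorphism is nilpotent, and it is self-adjoint for $\beta$ because both forms are symmetric. The finite sum $g=\sum_j\binom{1/2}{j}\nu^j$ is then a self-adjoint automorphism with $g^2=1+\nu$. Thus $q'(y,z)=\beta(gy,gz)$.
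\end{proof}

\subsection{The orthogonal shift and the Noetherian property}\label{sec:shift}

Fix $m\geq0$. For an FB-module $V$, define an FB-module $\Sh V$ by
\[(\Sh V)_S:=\bigoplus_j\big(V_{[j]\sqcup S}\otimes\bH_m^{\otimes j}\big)_{\fS_j},\qquad\text{so that}\qquad(\Sh V)\ev X=V\ev{\bH_m\oplus X}.\]
The functor $\Sh$ is symmetric monoidal, and $V$ is the summand of $\Sh V$ with $j=0$. There is an algebra map $\Sh A=\Sym(\Sh Q)\to A$ which is the identity on $(\Sh Q)_2=Q_2$, is zero on $(\Sh Q)_1$, and is $\beta$ on $(\Sh Q)_0=Q\ev{\bH_m}$.

\begin{definition}
The \emph{orthogonal shift} of an $A$-module $V$ is the $A$-module $\Sigma_mV:=A\otimes_{\Sh A}\Sh V$. Let $\iota\colon V\to\Sigma_mV$ be the $A$-linear map induced by the inclusion $V\subseteq\Sh V$.
\end{definition}

The functor $\Sigma_m$ is right exact, and $\Sigma_m(A\otimes P)=A\otimes\Sh P$. For any form $q$ on $X$ over $R$, the definition gives
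\begin{equation}\label{eq:shift}
(\Sigma_mV)\ev{X,q}=V\ev{\bH_m\oplus X,\ \beta\perp q},
\end{equation}
where $\perp$ denotes the orthogonal sum. On these fibers $\iota$ is induced by the inclusion of $X$.

\begin{lemma}\label{lem:kernel}
The kernel of $\iota\colon V\to\Sigma_mV$ is torsion.
\end{lemma}

\begin{proof}
Let $v\in V_d$ be homogeneous with $\iota(v)=0$, and put $X=\bH_{m+d}$. Consider the map $A\otimes R[\fS_d]\to V$ that sends the generator to $v$. Its image in $V\ev{X,\beta}$ is spanned by the classes of the elements $v\otimes y_1\otimes\dots\otimes y_d$, where the $y_j$ are basis vectors of $X$. Any such $y_1,\dots,y_d$ lie in a sum $Y$ of $d$ of the standard planes, and the other $m$ planes form a copy of $\bH_m$. Under the identification $V\ev{X,\beta}=(\Sigma_mV)\ev{Y,\beta}$ of \eqref{eq:shift}, the class becomes $\iota(v)\otimes y_1\otimes\dots\otimes y_d=0$. By Lemma \ref{lem:fiber}, some power $f$ of $D$ satisfies
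\[f\cdot(v\otimes u_1\otimes\dots\otimes u_d)=0\quad\text{in }V\ev X.\]

It remains to separate the vectors attached to $v$ from those occurring in $f$. Let $u_1',\dots,u_d'$ be a basis of $R^d$ and let $t$ be an indeterminate. Substituting $u_a+tu_a'$ for $u_a$, for each $a\leq d$, gives a relation
\[(f+f_1t+f_2t^2+\cdots)(w_0+w_1t+\dots+w_dt^d)=0\quad\text{in }V\ev{X\oplus R^d}[t],\]
where $w_d=v\otimes u_1'\otimes\dots\otimes u_d'$. Thus $fw_j=-\sum_{l<j}f_{j-l}w_l$, and $f^{j+1}w_j=0$ by induction on $j$. The part of $V\ev{X\oplus R^d}$ that is multilinear in the $u_a'$ is the evaluation on $X$ of the $A$-module $S\mapsto V_{S\sqcup[d]}$, and $w_d$ corresponds to $v$. So $\Ann(v)\ev X$ contains the nonzero element $f^{d+1}$.
\end{proof}

\begin{lemma}\label{lem:drop}
Let $P$ be an irreducible FB-module of degree $r$, and let $V=(A\otimes P)/N$ for a submodule $N\neq0$. Then for some $m$ the module $\Sigma_mV$ is finitely generated in degrees $\leq r-1$.
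\end{lemma}

\begin{proof}
Choose $m$ with $N\ev{\bH_m}\neq0$. Since $D$ acts injectively on the free module $A\ev{\bH_m}\otimes P\ev{\bH_m}$, Lemma \ref{lem:fiber} shows that $N\to A\otimes P$ is nonzero on the fibers at $(\bH_m,\beta)$. Hence some nonzero $z\in P\ev{\bH_m}$ maps to zero in $V\ev{\bH_m,\beta}$.

As $\Sigma_mV$ is a quotient of $A\otimes\Sh P$, there is a surjection $\rho\colon\Sh P\to H_0^A(\Sigma_mV)$. The FB-module $\Sh P$ is finite, vanishes above degree $r$, and equals $P$ in degree $r$. By irreducibility, it suffices to show that $\ker\rho$ is nonzero in degree $r$.

By \eqref{eq:shift}, the evaluation of $\rho$ on $X$ is the natural map
\[P\ev{\bH_m\oplus X}\longrightarrow V\ev{\bH_m\oplus X,\ \beta\perp0}.\]
Let $X$ be a second copy of $\bH_m$. The diagonal map $\Delta\colon\bH_m\to\bH_m\oplus X$ pulls $\beta\perp0$ back to $\beta$. By naturality of fibers, $\Delta_*z$ lies in $(\ker\rho)\ev X$. The component of $\Delta_*z$ of degree $r$ in $X$ is its projection to $P\ev X$, which is $z\neq0$.
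\end{proof}

\begin{theorem}\label{thm:FT}
Every finitely generated $A$-module satisfies \textup{(FT)}.
\end{theorem}

\begin{proof}
We treat modules $V$ generated in degrees $\leq r$ by induction on $r$. When $r=-1$ we have $V=0$. In general, $V$ has a finite filtration with quotients of the form $(A\otimes P)/N$, where $P$ is irreducible of degree at most $r$. So we may assume that $V$ has this form, and since free modules satisfy (FT) we may assume that $N\neq0$.

Take $m$ as in Lemma \ref{lem:drop}, and consider $\iota\colon V\to\Sigma_mV$. Both $\Sigma_mV$ and $\coker\iota$ are finitely generated in degrees $\leq r-1$. They satisfy (FT) by induction, and therefore so does $\im\iota$. The exact sequence
\[H_1^A(\im\iota)\longrightarrow H_0^A(\ker\iota)\longrightarrow H_0^A(V)\]
now shows that $\ker\iota$ is finitely generated. It is torsion by Lemma \ref{lem:kernel}, so it satisfies (FT) by Proposition \ref{prop:torsion}. Hence $V$ satisfies (FT).
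\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noeth}]
Let $V'$ be a submodule of a finitely generated module $V$. Both $V$ and $V/V'$ satisfy (FT), so $V'$ does too. In particular $H_0^A(V')$ is finite.
\end{proof}

\section{Configuration spaces}\label{sec:conf}

We now turn to topology. Section \ref{sec:leray} describes the Leray spectral sequence and the action of the stabilization maps on it. Section \ref{sec:proof} deduces the results stated in the introduction. The parity of a class is always that of its total homological degree.

\subsection{The Leray spectral sequence and stabilization maps}\label{sec:leray}

Arnold \cite{Arn} and Cohen \cite[Chapter III]{CLM} showed that $H^*(F_k(\R^n))$ has as a basis the monomials
\[\omega_{a_1b_1}\cdots\omega_{a_sb_s}\qquad\text{with }a_j<b_j\text{ and }b_1<\dots<b_s,\]
where $\omega_{ab}$ is pulled back from a generator of $H^{n-1}(F_{\{a,b\}}(\R^n))$. In particular, the top degree of $H^*(F_B(\R^n))$ is $(n-1)(|B|-1)$ for $B\neq\varnothing$. Each monomial describes a forest on $[k]$. Sorting the forests by their components, we see that products of pullbacks give an isomorphism
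\begin{equation}\label{eq:arnold}
\bigoplus_\pi\ \bigotimes_{B\in\pi}H^{(n-1)(|B|-1)}(F_B(\R^n))\xrightarrow{\ \cong\ }H^*(F_S(\R^n)),
\end{equation}
where $\pi$ runs over the partitions of $S$ into nonempty blocks.

For oriented manifolds, part (a) of the next proposition is due to Totaro \cite{Tot}. His argument is local, and we repeat it with local coefficients.

\begin{proposition}\label{prop:leray}
There is a first quadrant spectral sequence of FB-modules $E^2_{p,q}(S)\Rightarrow H_{p+q}(F_S(M))$ with the following properties.
\begin{enumerate}
\item[(a)] We have $E^2=\Sym G$ for a bigraded FB-module $G$ with $G_\varnothing=0$ and $G_B=H_*(M;L_B)$ for $B\neq\varnothing$. Here $L_B$ is a local system with fiber $H_{(n-1)(|B|-1)}(F_B(\R^n))$, and $H_p(M;L_B)$ has bidegree $(p,(n-1)(|B|-1))$.
\item[(b)] For $\alpha\in H_{(n-1)(|B|-1)}(F_B(\R^n))$, the map $t_\alpha$ is the abutment of a map of spectral sequences, which commutes with the differentials up to sign. On $E^2$ it is multiplication by the image of $\alpha$ in $H_0(M;L_B)$.
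\item[(c)] There are maps of spectral sequences $\partial_a\colon E(S)\to E(S\setminus\{a\})$ with $\partial_at_a=\mathrm{id}$, and $\partial_bt_a=t_a\partial_b$ for $b\neq a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $Y$ be any finite type $n$-manifold, possibly disconnected. Let $\cH_S^*$ be the graded sheaf on $Y^S$ associated to the presheaf $O\mapsto H^*(O\cap F_S(Y))$. The Leray spectral sequence of the inclusion $F_S(Y)\subseteq Y^S$ is
\[E_2^{p,q}=H^p(Y^S;\cH_S^q)\Longrightarrow H^{p+q}(F_S(Y)).\]
It is natural for maps of pairs and compatible with cross products \cite[Chapter IV]{Bre}.

A point $y\in Y^S$ determines a partition $\sigma$ of $S$ according to which coordinates coincide. Using products of small coordinate balls, we see that the stalk of $\cH_S^*$ at $y$ is $\bigotimes_{C\in\sigma}H^*(F_C(\R^n))$, whose top degree is $(n-1)(|S|-|\sigma|)$. Since $n\geq2$, the sheaf $\cL_B:=\cH_B^{(n-1)(|B|-1)}$ is supported on the diagonal $Y\subseteq Y^B$. It is locally constant there, as one sees in a chart. Let $L_B$ be the dual local system. Products of pullbacks define a map of sheaves
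\[\bigoplus_\pi\ \mathop{\boxtimes}_{B\in\pi}\cL_B\longrightarrow\cH_S^*.\]
Only the partitions $\pi$ refining $\sigma$ contribute to the stalk at $y$, and the map of stalks is the tensor product of the isomorphisms \eqref{eq:arnold} for the blocks $C\in\sigma$. So the map is an isomorphism, and the K\"unneth theorem gives
\[E_2=\bigoplus_\pi\bigotimes_{B\in\pi}H^*(Y;\cL_B).\]
These groups are finite-dimensional because $Y$ has finite type. Dualizing, we get a homology spectral sequence with $E^2=\Sym G(Y)$, where $G(Y)_B=H_*(Y;L_B)$. The identification is natural for bijections of $S$ and for open embeddings of $Y$.

(b) Take $Y=\R^n\sqcup M$, so that $G(Y)=G(\R^n)\oplus G(M)$. Over the component $(\R^n)^B\times M^S$ of $Y^{B\sqcup S}$, the configuration space is $F_B(\R^n)\times F_S(M)$, and the spectral sequence is the tensor product of those for $\R^n$ and $M$. The one for $\R^n$ is concentrated in the column $p=0$, so it equals $H_*(F_B(\R^n))$ and has no differentials. Crossing with $\alpha$ and applying $e$ is therefore a map of spectral sequences with abutment $t_\alpha$. On $E^2$ it sends $z$ to $e_*(\alpha)\cdot(e|_M)_*(z)$.

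An isotopy from $e|_M$ to the identity is covered by isomorphisms of the local systems $L_B$, since isotopic embeddings of a ball induce homotopic maps of its configuration spaces. Hence $(e|_M)_*$ is the identity on $G(M)$, and so on $E^2$.

(c) Let $\partial_a$ be induced by the map of pairs $(M^S,F_S(M))\to(M^{S\setminus\{a\}},F_{S\setminus\{a\}}(M))$ that deletes the coordinate $a$. The map $t_a$ is also induced by a map of pairs, which applies $e$ to every coordinate and inserts $e(0)$ in position $a$. Already for these maps of pairs, $\partial_bt_a=t_a\partial_b$, and $\partial_at_a$ is given by $e|_M$ in each coordinate. We have just seen that the latter induces the identity.
\end{proof}

When $n=2$, part (b) applies to $t_{ab}$. When $n\geq3$, the map $t_{ab}$ is zero on homology, and we let it act by zero on the spectral sequence. In either case $E^2$ is an $A$-module, and the action of $A$ commutes with the maps $t_a$.

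\subsection{Proof of secondary representation stability}\label{sec:proof}

Let $Z\subseteq E^2$ consist of the permanent cycles, so that $E^\infty$ is a quotient of $Z$. It is stable under $t_a$, $t_{ab}$, and $\partial_a$. Define $A$-modules
\[\overline E(S):=E^2(S)\Big/\sum_{a\in S}t_aE^2(S\setminus\{a\}),\qquad\overline Z(S):=Z(S)\Big/\sum_{a\in S}t_aZ(S\setminus\{a\}).\]
The \emph{excess} of a class in $E^2_{p,q}(S)$ is $2(p+q)-|S|$. It is additive under products and is preserved by $t_{ab}$. Write $\overline E_i$ and $\overline Z_i$ for the summands of excess $i$.

\begin{lemma}\label{lem:count}
The $A$-module $\overline E_i$ is finitely generated, and it is zero for $i<0$.
\end{lemma}

\begin{proof}
Write $G=G^-\oplus G^0\oplus G^+$ according to the sign of the excess. If $|B|=b$, then $H_p(M;L_B)$ has excess
\[2p+(b-2)+2(n-2)(b-1).\]
This is negative only when $(p,b)=(0,1)$, and zero only when $(p,b,n)=(0,2,2)$. In all other cases it is at least $\max(1,b-2)\geq b/3$.

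Since $M$ is connected, $G^-$ is spanned by the class of a point and $G^0$ is spanned by the image of $\psi$. Proposition \ref{prop:leray} then gives $\overline E=\Sym G^0\otimes\Sym G^+$, with $A$ acting through a surjection $A\to\Sym G^0$. So $\overline E_i$ is a quotient of $A\otimes P$, where $P$ is the part of $\Sym G^+$ of excess $i$. Each $P_k$ is finite-dimensional, and $P_k=0$ for $k>3i$.
\end{proof}

\begin{lemma}\label{lem:inject}
The map $\overline Z\to\overline E$ is injective.
\end{lemma}

\begin{proof}
Consider the operator $\varepsilon=\prod_{a\in S}(1-t_a\partial_a)$ on $E^2(S)$, with the factors taken in any order. The maps $t_a$ commute on $E^2$ by Proposition \ref{prop:leray}(b). Part (c) then gives
\[(1-t_a\partial_a)t_a=0\qquad\text{and}\qquad(1-t_b\partial_b)t_a=t_a(1-t_b\partial_b)\quad\text{for }b\neq a.\]
Hence $\varepsilon t_a=0$ for every $a\in S$. If $z\in Z(S)$ maps to zero in $\overline E(S)$, it follows that $z=(1-\varepsilon)z$. Expanding $1-\varepsilon$ writes $z$ as a sum of elements $t_az'$ with $z'\in Z(S\setminus\{a\})$.
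\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:count} and \ref{lem:inject} and Theorem \ref{thm:noeth}, the $A$-module $\overline Z_i$ is finitely generated.

The Leray filtration of $H_*(F_S(M))$ is preserved by the maps $t_{ab}$, so it induces an increasing filtration of $\W_i^M$ by $A$-submodules. This filtration is finite on each $\W_i^M(S)$. The surjection
\[Z\longrightarrow E^\infty=\operatorname{gr}H_*(F(M))\longrightarrow\bigoplus_i\operatorname{gr}\W_i^M\]
is $A$-linear and kills the images of the $t_a$. Thus $\operatorname{gr}\W_i^M$ is a quotient of $\overline Z_i$, and it has finitely many homogeneous generators. Lifts of these generators generate $\W_i^M$, by induction on the filtration degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The quotient of $H_q(F_k(M))$ by the images of the $t_a$ and $t_{ab}$ is $H_0^A(\W_{2q-k}^M)_k$. The preceding proof and Lemma \ref{lem:count} show that $\W_i^M=0$ for $i<0$. For $i\geq0$, choose $N_i$ so that $\W_i^M$ is generated in degrees $\leq N_i$. Let $r(k)$ be the largest integer $s\in\{0,\dots,k\}$ such that $N_i<k$ for all $0\leq i<2s$. Then $r(k)\to\infty$. If $q\leq\frac{k-1}{2}+r(k)$, then $2q-k<2r(k)$, so the quotient vanishes.
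\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:central}]
Let $V=\W_i^M$. The sequence in question is the degree $k$ part of
\[Q\otimes Q\otimes V\longrightarrow Q\otimes V\longrightarrow V\longrightarrow0.\]
Its first map, $x\otimes x'\otimes v\mapsto x\otimes x'v+x'\otimes xv$, has the same image as the Koszul differential in \eqref{eq:koszul}. Exactness therefore means that $H_0^A(V)_k=H_1^A(V)_k=0$. This holds for large $k$ by Theorems \ref{thm:main} and \ref{thm:FT}.
\end{proof}

{\footnotesize
\begin{thebibliography}{NSS19}

\bibitem[Arn69]{Arn} V.~I. Arnold, \emph{The cohomology ring of the colored braid group}, Math. Notes \textbf{5} (1969), 138--140.

\bibitem[BG]{BG} C.~Bibby and N.~Gadish, \emph{A generating function approach to new representation stability phenomena in orbit configuration spaces}, arXiv:1911.02125.

\bibitem[BR87]{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

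\bibitem[Bre97]{Bre} G.~E. Bredon, \emph{Sheaf theory}, second ed., Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem[CEF15]{CEF} T.~Church, J.~S. Ellenberg, and B.~Farb, \emph{FI-modules and stability for representations of symmetric groups}, Duke Math. J. \textbf{164} (2015), 1833--1910.

\bibitem[Chu12]{Ch} T.~Church, \emph{Homological stability for configuration spaces of manifolds}, Invent. Math. \textbf{188} (2012), 465--504.

\bibitem[CLM76]{CLM} F.~R. Cohen, T.~J. Lada, and J.~P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Mathematics 533, Springer, 1976.

\bibitem[Dra19]{Dra} J.~Draisma, \emph{Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. \textbf{32} (2019), 691--707.

\bibitem[Ho]{Ho} Q.~P. Ho, \emph{Higher representation stability for ordered configuration spaces}, arXiv:2004.00252.

\bibitem[LY17]{LY} L.~Li and N.~Yu, \emph{Filtrations and homological degrees of FI-modules}, J. Algebra \textbf{472} (2017), 369--398.

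\bibitem[Mac95]{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

\bibitem[MW19]{MW} J.~Miller and J.~C.~H. Wilson, \emph{Higher order representation stability and ordered configuration spaces of manifolds}, Geom. Topol. \textbf{23} (2019), 2519--2591; arXiv:1611.01920.

\bibitem[Nag]{Nag} R.~Nagpal, \emph{FI-modules and the cohomology of modular representations of symmetric groups}, arXiv:1505.04294.

\bibitem[NSS16]{NSS1} R.~Nagpal, S.~V Sam, and A.~Snowden, \emph{Noetherianity of some degree two twisted commutative algebras}, Selecta Math. \textbf{22} (2016), 913--937; arXiv:1501.06925.

\bibitem[NSS19]{NSS2} R.~Nagpal, S.~V Sam, and A.~Snowden, \emph{Noetherianity of some degree two twisted skew-commutative algebras}, Selecta Math. \textbf{25} (2019); arXiv:1610.01078.

\bibitem[Pet17]{Pet} D.~Petersen, \emph{A spectral sequence for stratified spaces and configuration spaces of points}, Geom. Topol. \textbf{21} (2017), 2527--2555.

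\bibitem[Ser14]{Ser} V.~Serganova, \emph{Classical Lie superalgebras at infinity}, in Advances in Lie superalgebras, Springer INdAM Series 7, Springer, 2014.

\bibitem[Sno]{Sno} A.~Snowden, \emph{Stable representation theory: beyond the classical groups}, arXiv:2109.11702.

\bibitem[Tot96]{Tot} B.~Totaro, \emph{Configuration spaces of algebraic varieties}, Topology \textbf{35} (1996), 1057--1067.

\bibitem[Waw]{Waw} N.~Wawrykow, \emph{Secondary representation stability and the ordered configuration space of the once-punctured torus}, arXiv:2008.11766.

\end{thebibliography}
}

\end{document}
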